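\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Mct}{\mathcal M^{\mathrm{ct}}}
\newcommand{\suma}{\mathbf a}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\pr}{\mathsf p}
\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\SRT}{\mathrm{SRT}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

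\begin{document}

\title[The $\Pi$-classes are integrable observables]
{The $\Pi$-classes are integrable observables:\\ a proof by twisting along tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blot, Lewa\'nski and Shadrin proved that the $\Pi$-classes, which are built from $\lambda_g$ and Chiodo's classes, are integrable observables of types $1$ and $2$. We give a simpler proof.

By homogeneity it is enough to treat weights with sum $1$. There Chiodo's formula can be compared with the cohomology of an ordinary line bundle, and the master relations follow because the Chern classes of a vector bundle vanish above its rank. This replaces virtual localization on a space of orbifold relative stable maps. Polynomiality and the genus $0$ normalization come out of the same relations, and the passage to leveled trees becomes a change of variables.
\end{abstract}

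\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Preface: history and context}

\subsection{Relations behind integrability}
The equivalence of the double ramification (DR) and Dubrovin--Zhang hierarchies was reduced to relations among $\psi$-classes and DR cycles in \cite{BGR19,BS24}, and these relations were proved in \cite{BLS24a,BSS25}. Parallel relations for the $\Pi$-classes were conjectured in \cite{BLRS25} and proved in \cite{BLS24b}, with weight zero on the frozen legs.

In \cite{BLS26}, Blot, Lewa\'nski and Shadrin isolated the properties of a system of classes that lead to an integrable hierarchy, and called such systems integrable observables. Their main geometric result, \cite[Thm.~5]{BLS26}, says that the $\Pi$-classes have all these properties. This is the theorem we reprove.

\subsection{The existing proof}
The proof in \cite{BLS26}, the only one known to us, obtains \emph{geometric master relations} by virtual localization on a space of twisted relative stable maps to an orbifold line. It converts them into relations on leveled trees by the combinatorial arguments of \cite{BLS24a,BLS24b}. It takes polynomiality, homogeneity and the genus $0$ normalization from \cite{BLRS25}, and checks the dilaton equation by a computation.

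We keep the master relations as the intermediate step; their formulation is due to those authors. We prove them from exact sequences of line bundles on the universal curve, deduce from them the properties taken from \cite{BLRS25}, and treat the trees by inverting a substitution. Our proof of the dilaton equation is their computation, rearranged into one telescoping sum.

\subsection{Related ideas}
The description of the DR cycle as a degeneracy class, used in Lemma~\ref{lem:pole}, is known; see \cite{Dud15,CH24}. The Chern character of the push-forward of a line bundle twisted along tails was computed in \cite{PRZ20}. Lemma~\ref{lem:euler} is a relative of the wall-crossing formula of Abreu and Pagani \cite{AP23}, who also note that line bundles of negative degree give tautological relations. The product in Sec.~\ref{sec:trees} is the familiar composition of series indexed by rooted trees \cite{But72}. Its link to leveled trees appears, for potentials, in \cite{BGR19,BS24}.

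\section{Introduction}

Chow rings have rational coefficients. We write $\Mct_{g,n}\subset\oM_{g,n}$ for the locus of curves of compact type, and $\suma=a_1+\dots+a_n$. The class $\lambda_g$ vanishes on the complement of $\Mct_{g,n}$ and splits at separating nodes. Multiplication by it therefore defines maps $\CH^*(\Mct_{g,n})\to\CH^{*+g}(\oM_{g,n})$ compatible with gluing along trees and with forgetful push-forwards.

\subsection{Integrable observables}
Let $\SRT_{g,n,m}$ be the set of stable rooted trees of genus $g$ with $n$ regular legs, of weights $a_1,\dots,a_n$, and $m$ frozen legs at the root $v_r$, of weights $b_1,\dots,b_m$. The weight $a(e)$ of an edge is the sum of the $a_i$ that it separates from the root. For a class $\gamma$ on the product of the moduli spaces of the vertices, put
\[
 [\gamma]_T=\Big(\prod_{e\in E(T)}a(e)\Big)\,(\gl_T)_*\gamma .
\]
Only trees with all $a(e)\ne0$ contribute, and they have no automorphisms.

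An \emph{$m$-family} $X$ is a collection of classes $X_{g,n}\in\CH^*(\oM_{g,n+m})[a,b]$, equivariant under permutations of the $n$ regular points. At a vertex $v$ we regard the edges leading away from the root as regular legs of weights $a(e)$, and the edge leading to the root as a frozen leg. Then $X(v)$ denotes the corresponding member of $X$.

Let $O_{g,n}(a_1,\dots,a_n)$, $n\geq1$, be $S_n$-equivariant polynomials with coefficients in the tautological ring of $\oM_{g,n}$. They define families
\[
 O^m_{g,n}=O_{g,n+m}(a_1,\dots,a_n,b_1,\dots,b_m),\qquad W=O^1|_{b_1=0}.
\]
With a subscript $d$ denoting the part of degree $d$ in the variables $a$, set
\begin{equation}\label{eq:B}
 \bB^m_{g,n}=\sum_{T,\ell,d}(-1)^{\ell(T)}
 \Big[O^m(v_r)_{d(v_r)}\otimes\bigotimes_{v\ne v_r}W(v)_{d(v)}\Big]_T .
\end{equation}
Here $T\in\SRT_{g,n,m}$, the level function $\ell\colon V(T)\to\{0,\dots,\ell(T)\}$ is surjective and strictly increases away from the root, and $d\colon V(T)\to\mathbb Z_{\ge0}$ satisfies
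\begin{equation}\label{eq:levels}
 \sum_{\ell(v)\le i}(d(v)+1)-1\ \le\ 2\sum_{\ell(v)\le i}g(v)-2+m
 \qquad\text{for all }i<\ell(T).
\end{equation}
Finally, let
\[
 \bA^1_{g,n}=\lambda_g\,s_*\Big(\frac{1}{1-\tilde\psi_0}
 \big[\oM^{\sim}_g(\mathbb P^1,a_1,\dots,a_n,-\suma)\big]^{\mathrm{vir}}\Big),
 \qquad \bA^1_{g,0}=0,
\]
where $s$ sends a rubber map to its stabilized source and $\tilde\psi_0$ is the cotangent class of the target at $0$.

\begin{definition}[\cite{BLS26}]\label{def:obs}
Consider the following properties.
\begin{enumerate}
\item \emph{String and dilaton:} if $\pi$ forgets the last point, then
\[
 \pi_*O_{g,n+1}(a,b)\equiv\big(\suma+(2g-2+n)b\big)O_{g,n}(a)\pmod{b^2}.
\]
\item \emph{Genus $0$ normalization:} $O_{0,n}=\prod_i(1-a_i\psi_i)^{-1}$.
\item \emph{Homogeneity:} the part of $O_{g,n}$ of Chow degree $k$ is homogeneous of degree $k$ in the weights.
\item \emph{Leveled rooted tree relations:} LRT-$1$ is $\deg_a(\bB^1_{g,n}|_{b_1=0}-\bA^1_{g,n})\le2g-1$, and LRT-$m$ for $m\ge2$ is $\deg_a\bB^m_{g,n}\le2g-2+m$.
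\end{enumerate}
For $m=1,2$, the $O_{g,n}$ are \emph{integrable observables of type $m$} if they satisfy (1)--(3) and LRT-$m$.
\end{definition}

\subsection{The $\Pi$-classes}
Throughout, $A$ is the sum of the weights of \emph{all} marked points. For positive integers $a_i$, let $L$ be the universal $A$-th root of $\mathcal O(\sum a_ip_i)$ and let $\varepsilon$ be the map that forgets the root. Then
\[
 \Pi_{g,n}(a_1,\dots,a_n)=\lambda_g\,A^{1-g}\,
 \varepsilon_*\sum_{k\ge0}A^kc_k(-R\pi_*L).
\]

\begin{theorem}[{\cite[Thm.~5]{BLS26}}]\label{thm:main}
The classes $\Pi_{g,n}$ are polynomial in the weights and are integrable observables of type $1$ and of type $2$. They satisfy LRT-$m$ for every $m\ge1$.
\end{theorem}

\subsection{Quoted results}
Beyond standard intersection theory, the proof of Theorem~\ref{thm:main} uses Chiodo's formula and three facts about DR cycles.

\subsubsection*{Chiodo's formula}
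For each separating boundary divisor $D$ choose one side of the node. Let $x_D$ be the sum of the weights $x_i$ on that side, and let $\psi,\psi'$ be the cotangent classes at the node on the chosen and the other side. With $B_k(x)$ the Bernoulli polynomials, put $\Delta_{D,k}=(\gl_D)_*\frac{\psi^k-(-\psi')^k}{\psi+\psi'}$ and
\begin{equation}\label{eq:chiodo}
 \mathsf{ch}_k(x)=\frac1{(k+1)!}\Big(B_{k+1}(0)\kappa_k
 -\sum_iB_{k+1}(-x_i)\psi_i^k+\sum_DB_{k+1}(x_D)\Delta_{D,k}\Big).
\end{equation}
If $\sum x_i=1$, the choice of sides is immaterial, since $B_k(1-x)=(-1)^kB_k(x)$. We use two cases of \cite[Thm.~1.1.1]{Chi08}, restricted to compact type.

First, for arbitrary integers $x_i$, the class $\ch_kR\pi_*\mathcal O(\sum x_ip_i)$ is given by \eqref{eq:chiodo} with every $x_D$ replaced by $0$. Second, $\Pi_{g,n}=\lambda_g\sh_{g,n}$, where
\begin{equation}\label{eq:h}
 \sh_{g,n}(a)=A^g\exp\sum_{k\ge1}(-A)^k(k-1)!\,\mathsf{ch}_k(a/A)
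 \ \in\ \CH^*(\Mct_{g,n})[a,A^{-1}].
\end{equation}
Indeed, a tree has a unique weighting modulo $A$, so the graph sum of \cite[Cor.~4]{JPPZ17} is $A^{2g-1}$ times the expansion of this exponential. The part of $\sh_{g,n}$ of Chow degree $k$ is homogeneous of degree $g+k$ in the weights.

\subsubsection*{DR cycles}
On compact type, $\DR_g$ is the pull-back of the zero section of the universal Jacobian along the Abel--Jacobi section \cite{MW13}, and as such is a homogeneous polynomial of degree $2g$ \cite{Hai13,GZ14}.

Put $\bG_{g,n}=\lambda_g\DR_g(a_1,\dots,a_n,-\suma)$, which is zero for $n=0$, and $\chi(v)=2g(v)-2+\mathrm{val}(v)$. The splitting formula \cite[Thm.~4]{BSSZ15}, multiplied by $\lambda_g$, reads
\begin{equation}\label{eq:bssz}
 (2g-1+n)\,\suma\psi_{n+1}\bG_{g,n}
 =\sum_{\substack{T\in\SRT_{g,n,1}\\V(T)=\{v_r,v\}}}
 \chi(v)\,[\bG(v_r)\otimes\bG(v)]_T .
\end{equation}
Lastly, writing $v'\succeq v$ if $v'$ is $v$ or one of its descendants,
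\begin{equation}\label{eq:Atrees}
 \bA^1_{g,n}=\sum_{T\in\SRT_{g,n,1}}\ \prod_v\frac{\chi(v)}{\sum_{v'\succeq v}\chi(v')}\,
 \Big[\bigotimes_v\bG(v)\Big]_T .
\end{equation}
This is the original definition of $\bA^1$, see \cite{BS24} and \cite[Sec.~2.4]{BLRS25}. Its agreement with the definition by rubber maps is shown in \cite[proof of Lemma~2.7]{BLS24a}.

\subsection{Organization of the paper}
Sec.~\ref{sec:trees} reduces the leveled rooted tree relations to master relations. Sec.~\ref{sec:systems}, which is not needed for Theorem~\ref{thm:main}, derives the consequences for hierarchies. Sec.~\ref{sec:properties} proves Theorem~\ref{thm:main} from Proposition~\ref{prop:master}, and Sec.~\ref{sec:twisting} proves that proposition. Sec.~\ref{sec:examples} gives two small examples.

\section{Leveled rooted tree relations and master relations}\label{sec:trees}

\subsection{Substitution}
A \emph{star} is a rooted tree in which every non-root vertex is adjacent to the root; the one-vertex tree is allowed. For an $m$-family $X$ and a $1$-family $Y$ independent of $b$, define
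\[
 (X*Y)_{g,n}=\sum_{\text{stars }T\in\SRT_{g,n,m}}
 \Big[X(v_r)\otimes\bigotimes_{v\ne v_r}Y(v)\Big]_T .
\]
This is linear in $X$, and
\begin{equation}\label{eq:assoc}
 (X*Y)*Z=X*(Z+Y*Z).
\end{equation}
Indeed, on both sides each edge at the root leads either to a $Z$-vertex or to a $Y$-vertex with some $Z$-vertices attached. The class $(X*Y-X)_{g,n}$ involves only $X_{g',n'}$ with $2g'+n'<2g+n$. Thus $X\mapsto X*Y$ is unitriangular, and in particular bijective.

Let $\pr$ keep the terms of $X_{g,n}$ with $\deg_a\le2g-2+m$. Call $X$ \emph{small} if $\pr X=X$. If $Y$ is small, a non-root vertex $v$ and its edge together have degree at most $2g(v)$. Hence
\begin{equation}\label{eq:small}
 \text{for small $Y$, the map $X\mapsto X*Y$ is a bijection on small families.}
\end{equation}

\begin{lemma}\label{lem:levels}
The family $\bB^m$ is the unique solution of $O^m=(1-\pr)\bB^m+(\pr\bB^m)*W$. So if $O^m=H+R*W$ with $\pr H=0$ and $R$ small, then $\bB^m=H+R$. The same holds after setting $b=0$.
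\end{lemma}

\begin{proof}
The operator $\nu X=X*W-X$ adds one non-empty level to a tree. Inequality \eqref{eq:levels} says that $\pr$ is applied before each level is added. Hence $\bB^m=\sum_{k\ge0}(-\nu\pr)^kO^m$. This is equivalent to $(1+\nu\pr)\bB^m=O^m$, which is the stated equation.
\end{proof}

\subsection{The master relations}
Put $\bD_{g,n}=-\bG_{g,n}/(1+\suma\psi_{n+1})$.

\begin{lemma}\label{lem:inverse}
We have $\bD*\bA^1=-\bA^1$. Hence $(X*\bD)*\bA^1=X$ for every $X$.
\end{lemma}

\begin{proof}
Let $\chi$ act on $1$-families as multiplication by $2g-1+n$, and let $X\triangleleft Y$ be the one-edge part of $X*Y$. Cutting off the root in \eqref{eq:Atrees} gives $\chi\bA^1=(\chi\bG)*\bA^1$. Since $\chi$ is additive over vertices, it follows that
\[
 \chi(\bD*\bA^1)=(\chi\bD+\bD\triangleleft\chi\bG)*\bA^1 .
\]
By \eqref{eq:bssz},
\[
 \chi\bD+\bD\triangleleft\chi\bG
 =-\frac{\chi\bG+\bG\triangleleft\chi\bG}{1+\suma\psi_{n+1}}=-\chi\bG .
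\]
So $\chi(\bD*\bA^1)=-\chi\bA^1$. The second claim follows from \eqref{eq:assoc}.
\end{proof}

\begin{lemma}\label{lem:MtoLRT}
If $P=\bD+W*\bD$ is small, then LRT-$1$ holds. If in addition $O^m*\bD$ is small for some $m\ge2$, then LRT-$m$ holds.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:inverse} gives
\[
 W=\bA^1+P*\bA^1,\qquad O^m=(O^m*\bD)*\bA^1 .
\]
By the first equation and \eqref{eq:assoc}, $R*W=(R*P)*\bA^1$ for every $R$. By \eqref{eq:small}, every $Q*\bA^1$ with $Q$ small therefore equals $R*W$ for some small $R$. Thus $W=\bA^1+R^1*W$ and $O^m=R^m*W$ with $R^1,R^m$ small. Since $\pr\bA^1=0$ by \eqref{eq:Atrees}, Lemma~\ref{lem:levels} gives $\bB^1|_{b_1=0}=\bA^1+R^1$ and $\bB^m=R^m$.
\end{proof}

\subsection{The geometric master relation}
On compact type put
\[
 \sd_{g,n}=-\frac{\DR_g(a_1,\dots,a_n,-\suma)}{1+\suma\psi_{n+1}},
 \qquad \sh^m_{g,n}=\sh_{g,n+m}(a,b).
\]
The weights at the root of any star add up to $A$, so $\sh^m*\sd$ is defined with coefficients in $\mathbb Q[a,b,A^{-1}]$.

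\begin{proposition}\label{prop:master}
For $m\ge1$ and $n\ge0$, the class
\begin{equation}\label{eq:master}
 \delta_{m,1}\sd_{g,n}+(\sh^m*\sd)_{g,n}\prod_{j=1}^m(1-b_j\psi_{n+j})
\end{equation}
on $\Mct_{g,n+m}$ vanishes in Chow degrees greater than $g-2+m$.
\end{proposition}

\section{From integrable observables to integrable systems}\label{sec:systems}

Lemma~\ref{lem:levels} also gives the precise versions of \cite[Thms.~1 and~2]{BLS26}. The argument is that of \cite[Sec.~4]{BS24}, written with the product $*$.

Fix integrable observables $O$ and an F-CohFT or partial CohFT $\mathfrak c$ (see \cite[Sec.~1.2]{BLS26}), with basis $e_\alpha$ and unit $e_1$. For an $m$-family $X$, fix a monomial $b^p$ and insertions at the frozen points. For an F-CohFT we require $m\ge1$, and the last frozen point is the output. Put
\[
 \langle X\rangle=\sum_{g,n}\frac{\epsilon^{2g}}{n!}\sum_{\alpha_i,d_i}\prod_{i=1}^nt^{\alpha_i,d_i}
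 \int_{\oM_{g,n+m}}\mathrm{Coeff}_{[a^db^p]}X_{g,n}\cdot
 \mathfrak c(e_{\alpha_1},\dots,e_{\alpha_n};\text{frozen insertions}).
\]
Thus $\langle W\rangle^\alpha$, with output index $\alpha$, is the vector potential, and $\langle O^0\rangle$ is $\epsilon^2$ times the logarithm of the partition function. Let $w_\tp^{\alpha,d}=\partial_{t^{1,0}}^{d+1}\langle W\rangle^\alpha$, and let $\bB^m_{\max}$ be the part of $\bB^m$ with $\deg_a=2g-2+m$.

\begin{proposition}\label{prop:potentials}
We have $\langle O^m\rangle=\langle(1-\pr)\bB^m\rangle+\langle\bB^m_{\max}\rangle|_{t=w_\tp}$, up to an additive constant if $m=0$.
\end{proposition}

\begin{proof}
Give $t^{\alpha,d}$ and $w^{\alpha,d}$ degree $d$, and $\epsilon$ degree $-1$. Multiplication of a family by $\suma$ acts on its series as $\mathcal S=\sum t^{\alpha,d+1}\partial_{t^{\alpha,d}}$. The string equation gives
\[
 w_\tp^{\alpha,d}=\delta^{\alpha,d}+t^{\alpha,d}+\mathcal S^{d+1}\langle W\rangle^\alpha,
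 \qquad \delta^{\alpha,d}=\delta^\alpha_1\delta^d_1 .
\]
At $\epsilon=0$ the last term has only monomials of degree $>d$. Taking first the lowest power of $\epsilon$ and then the lowest degree in $G(t+\delta)$, we see:
\begin{itemize}
\item[($\dagger$)] if $G\ne0$ is a differential polynomial of degree $\le k$, then $G(w_\tp)$ contains a monomial of degree $\le k$.
\end{itemize}
By factorization of $\mathfrak c$, the series $\langle X*Y\rangle$ arises from $\langle X\rangle$ by the substitution $t^{\alpha,d}\mapsto t^{\alpha,d}+\mathcal S^{d+1}\langle Y\rangle^\alpha$. So Lemma~\ref{lem:levels} gives
\[
 \langle O^m\rangle=\langle(1-\pr)\bB^m\rangle+G(w_\tp),\qquad
 G(w)=\langle\pr\bB^m\rangle|_{t=w-\delta}.
\]
Here $G$ has degree $\le m-2$, and its part of degree $m-2$ is $\langle\bB^m_{\max}\rangle|_{t=w}$.

Let $\mathcal D=\partial_{t^{1,1}}-\sum t^{\alpha,d}\partial_{t^{\alpha,d}}-\epsilon\partial_\epsilon$. By the dilaton equation, $\mathcal D-m+2$ kills $\langle O^m\rangle$, and $\mathcal D$ acts on differential polynomials in $w_\tp$ as the degree operator. Hence $G'=(\deg-m+2)G$ has degree $\le m-3$, whereas $G'(w_\tp)=-(\mathcal D-m+2)\langle(1-\pr)\bB^m\rangle$ has only monomials of degree $\ge m-2$. By ($\dagger$), $G'=0$, so $G$ is homogeneous of degree $m-2$. For $m=0$, the dilaton equation and this conclusion hold modulo constants.
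\end{proof}

For type $2$, the case $m=2$ expresses $\partial_{t^{\beta,p}}\langle W\rangle^\alpha$ through the explicit fluxes $\langle\bB^2_{\max}\rangle|_{t=w}$. The resulting conservation laws are solved by $w_\tp$, so they commute by ($\dagger$).

For type $1$, the first term for $m=1$ is $\langle\bA^1\rangle$, the vector potential of the DR hierarchy \cite[Sec.~4.4]{BS24}. Hence $w_\tp$ solves the DR hierarchy after the Miura transformation $w\mapsto w-\partial_x\langle\bB^1_{\max}\rangle|_{t=w}$.

For type $1$ and a partial CohFT, put $\bA=\pi_*\bA^1/\suma$. This is a polynomial family, and $\langle\bA\rangle$ is the DR potential \cite{BGR19}. Write $W=\bA^1+R^1*W$ with $R^1$ small, and $O^0=\bA+R^0*W$. Since $R^1$ vanishes in genus $0$, forgetting the frozen point contracts no root, and $\suma R^0=\pi_*R^1$. So $R^0$ is small and $(1-\pr)\bB^0=\bA$. The case $m=0$ then gives a normal Miura transformation generated by $\langle\bB^0_{\max}\rangle$, which transports the Hamiltonian and tau structures of the DR hierarchy.

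In all cases the limit $\epsilon\to0$ is fixed by the genus $0$ normalization. By Theorem~\ref{thm:main}, these conclusions apply to $\Pi$. The comparison with the Dubrovin--Zhang hierarchy then follows, as in \cite{BLS26}, from \cite{BLS24a,BSS25}.

\section{Proofs of the properties of $\Pi_{g,n}$}\label{sec:properties}

We prove Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:master}.

\subsection{Polynomiality, homogeneity, and genus $0$}
The class $\mathsf{ch}_j(x)$ has degree at most $j+1\le2j$ in $x$ for $j\ge1$. So the part of $\sh$ of Chow degree $k$ is $A^{g+k}$ times a polynomial of degree at most $2k$ in $a/A$. For $k\le g$ it is therefore a polynomial in the weights. For $k>g$, Proposition~\ref{prop:master} with $m=1$ expresses it through the part of degree $k-1$, the classes $\sh$ with smaller $2g+n$, and the polynomials $\sd$. By induction $\sh$ is a polynomial. By \eqref{eq:h}, $\Pi=\lambda_g\sh$ is tautological and satisfies Definition~\ref{def:obs}(3).

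For $g=0$ and $m=1$, the proposition says $\big((1-b_1\psi_{n+1})\sh^1\big)*\sd=-\sd$. By unitriangularity, $(1-b_1\psi_{n+1})\sh^1_{0,n}$ does not depend on $b_1$. By symmetry, $\sh_{0,n}\prod_i(1-a_i\psi_i)$ depends on none of the weights. It thus equals its constant term $1$, which proves Definition~\ref{def:obs}(2).

\subsection{Push-forward property}
Put $\beta_k(A,w)=\frac{(-A)^k}{k(k+1)}B_{k+1}(w/A)$. Homogeneity and $B_{k+1}'=(k+1)B_k$ give
\begin{equation}\label{eq:beta}
 (A\partial_A+w\partial_w)\beta_k=k\beta_k=-\partial_w\beta_{k+1},
 \qquad \partial_w\beta_1=\tfrac12-\tfrac wA .
\end{equation}
Using $B_{k+1}(x+1)-B_{k+1}(x)=(k+1)x^k$, rewrite \eqref{eq:h} as
\[
 \sh_{g,n}=\frac{\suma^g\,e^{f}}{\prod_i(1-a_i\psi_i)},\qquad
 f=\sum_{(w,X)}\sum_{k\ge1}\beta_k(\suma,w)X_k ,
\]
where $(w,X_k)$ runs over the first two columns of the following table, with one row for each $i$ and each $D$:
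\[
\begin{array}{c|c|c|c}
 w&X_k&X_k^+&X_k^-\\\hline
 \suma&\kappa_k&\kappa_k&-\psi_{n+1}^k\\
 \suma-a_i&-\psi_i^k&-\psi_i^k&\delta_i\,\pi^*\psi_i^{k-1}\\
 a_D&\Delta_{D,k}&\Delta_{D^+,k}&\Delta_{D^-,k}
\end{array}
\]
The last two columns are classes on $\Mct_{g,n+1}$. Here $\delta_i$ is the divisor where the points $i$ and $n+1$ collide, and $D^+$, $D^-$ carry the new point on the chosen and the other side of $D$, respectively. Let $\Lambda(\gamma)=\pi_*\big((1+\sum a_i\delta_i)\gamma\big)$. The usual comparison formulas for $\pi$ give, in every row and for $k\geq 1$,
\begin{equation}\label{eq:rows}
 \pi^*X_k=X_k^++X_k^-,\qquad \Lambda(\pi^*X_k)=\suma X_k,\qquad
 \Lambda(X_k^+)=X_{k-1}+wX_k .
\end{equation}
The exponent for $\sh_{g,n+1}(a,b)$ is
\[
 \sum\big(\beta_k(\suma+b,w+b)X_k^++\beta_k(\suma+b,w)X_k^-\big)
 \equiv\pi^*f+b\dot f\pmod{b^2},
\]
where $\dot f=\sum(\partial_A\beta_k\,\pi^*X_k+\partial_w\beta_k\,X_k^+)$. Also $(1-a_i\psi_i)^{-1}=(1+a_i\delta_i)\,\pi^*(1-a_i\psi_i)^{-1}$, and $\delta_i\delta_j=0$ for $i\ne j$. Therefore, modulo $b^2$,
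\[
 \pi_*\sh_{g,n+1}\equiv\sh_{g,n}\,\Lambda\big(1+b(\psi_{n+1}+g/\suma+\dot f)\big)
 =\sh_{g,n}\big(\suma+b(2g-2+n)+b(g+\Lambda\dot f)\big).
\]
By \eqref{eq:beta} and \eqref{eq:rows}, the sum over $k$ in $\Lambda\dot f$ telescopes:
\[
 \Lambda\dot f=\sum_{(w,X)}\Big(\frac12-\frac w\suma\Big)X_0
 =-\frac{2g-2+n}2+\sum_{i=1}^n\Big(\frac12-\frac{a_i}\suma\Big)=-g .
\]
Multiplying by $\lambda_g$ proves Definition~\ref{def:obs}(1).

\subsection{Leveled rooted tree relations}
Multiply \eqref{eq:master} by $\lambda_g$. The result has Chow degree at most $2g-2+m$, so by homogeneity it is a small family. For $m=1$, setting $b_1=0$ shows that $\bD+W*\bD$ is small. For $m\ge2$, dividing by $\prod_j(1-b_j\psi_{n+j})$, which does not involve $a$, shows that $\Pi^m*\bD$ is small. Lemma~\ref{lem:MtoLRT} gives LRT-$m$ for all $m\ge1$. This proves Theorem~\ref{thm:main}.\qed

\section{Geometric master relations via twisting}\label{sec:twisting}

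\subsection{Reduction to total weight one}
The part of \eqref{eq:master} of Chow degree $k$ is homogeneous of degree $g+k$ in the weights. It is therefore enough to prove Proposition~\ref{prop:master} on a Zariski dense subset of the hyperplane $A=1$.

We change notation accordingly. Label the marked points $0,1,\dots,n$, where $0$ is frozen and $J\subseteq\{1,\dots,n\}$ is the set of the other $m-1$ frozen points. Take positive integers $a_1,\dots,a_n$ with sum $\suma$, and $a_0=1-\suma$. We work on $\Mct_{g,n+1}$.

For a class $G=\sum_kG_k$ with $G_0\in\mathbb Z$, define a Laurent polynomial in $u$ by
\[
 \se_u(G)=u^{-G_0}\exp\sum_{k\ge1}(-1)^k(k-1)!\,G_ku^{-k}.
\]
This turns sums into products, and $\se_u(e^z)=1/(u+z)$ for a divisor class $z$. By the splitting principle,
\begin{equation}\label{eq:e}
 \se_u(Ge^z)=\se_{u+z}(G),\qquad
 \se_u(-\ch V)=\sum_ic_i(V)u^{\operatorname{rk}V-i}
\end{equation}
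for a vector bundle $V$; the first formula is a formal identity in the $G_k$. Set
\[
 \sK_J=\sum_{k\ge0}\mathsf{ch}_k(a_0,\dots,a_n)-\sum_{j\in J\cup\{0\}}e^{-a_j\psi_j},
 \qquad
 \sd_u=-\frac{\DR_g(-\suma,a_1,\dots,a_n)}{u+\suma\psi_0}.
\]
In \eqref{eq:chiodo}, the subtraction replaces $B_{k+1}(-a_j)$ by $B_{k+1}(1-a_j)$ at each frozen point. The degree $0$ part of $\sK_J$ is $1-g-|J|$, and $\se_1(\sK_J)=\sh\prod_{j\in J\cup\{0\}}(1-a_j\psi_j)$. Define
\begin{equation}\label{eq:Y}
 Y_J=\sum_T\Big[\se_u(\sK_J)(v_r)\otimes\bigotimes_{v\ne v_r}\sd_u(v)\Big]_T ,
\end{equation}
summed over stars with the points of $J\cup\{0\}$ at the root.

The class $Y_J+\delta_{J,\emptyset}\sd_u$ equals \eqref{eq:master} at $u=1$. It is homogeneous of degree $g-2+m$ when $u$ is given Chow degree $1$. So Proposition~\ref{prop:master} amounts to the claim that
\begin{equation}\label{eq:claim}
 Y_J+\delta_{J,\emptyset}\,\sd_u\ \text{ is a polynomial in }u.
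\end{equation}

\subsection{Tails and the twisted line bundle}
A \emph{tail} is the type $\tau=(h,I)$ of a subcurve cut off by a node, of genus $h$ and with marked points $\emptyset\ne I\subseteq\{1,\dots,n\}$. Put $a_\tau=\sum_{i\in I}a_i$, and write $(h',I')\le(h,I)$ if $h'\le h$ and $I'\subseteq I$. Two such subcurves of one curve are nested or disjoint. By stability, a curve has at most one of each type.

The gluing map $\iota_\tau$ therefore embeds $D_\tau=\Mct_{h,|I|+1}\times\Mct_{g-h,n-|I|+2}$ as a smooth divisor. Let $q$ and $q'$ be the branches of the node on the tail factor and the root factor, with cotangent classes $\psi$ and $\psi'$. The normal bundle $\mathcal N$ has class $N=-\psi-\psi'$.

A subscript $\tau$ will mean that an object is formed on the tail factor, with $q$ as the point $0$ and $J\cap I$ in place of $J$. On the root factor $q'$ has weight $a_\tau$, and we put $J'=(J\setminus I)\cup\{q'\}$. Then
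\begin{equation}\label{eq:split}
 \iota_\tau^*\sK_J=\sK_\tau+\sK_{J'} .
\end{equation}
Indeed, the self-intersection of $D_\tau$ contributes $-B_{k+1}(a_\tau)\psi^k-B_{k+1}(1-a_\tau)\psi'^k$ to the bracket in \eqref{eq:chiodo}. These are the terms of frozen points $q$ and $q'$ of weights $1-a_\tau$ and $a_\tau$. All other terms split between the two factors.

The tails of type $\tau$ form a divisor $C_\tau$ in the universal curve. Put
\[
 M_J=\mathcal O\Big(\sum_{i=1}^na_ip_i-\suma p_0-\sum_{j\in J}p_j+\sum_\tau a_\tau C_\tau\Big),
 \qquad \sE_J=\ch R\pi_*M_J .
\]
The bundle $\mathcal O(C_\tau)$ has degree $-1$ on a tail of type $\tau$, and degree $0$ on both sides of any other node. So $M=M_\emptyset$ has degree $0$ on every component of every fibre, and it defines the Abel--Jacobi section.

\begin{lemma}\label{lem:pole}
The class $\se_u(\sE_J)+\delta_{J,\emptyset}\sd_u$ is a polynomial in $u$.
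\end{lemma}

\begin{proof}
A nonzero section of a line bundle of multidegree $0$ on a connected nodal curve vanishes nowhere. So for $J\ne\emptyset$ the bundle $M_J$ has no sections on any fibre. Then $-\sE_J$ is the Chern character of a vector bundle, and \eqref{eq:e} applies.

In the same way, $V=R^1\pi_*M(-p_0)$ is a vector bundle of rank $g$. We have $\sE_\emptyset=\ch(M|_{p_0})-\ch V$ and $c_1(M|_{p_0})=\suma\psi_0$. Division with remainder gives
\[
 \se_u(\sE_\emptyset)=\frac{\sum_ic_i(V)u^{g-i}}{u+\suma\psi_0}
 =\text{polynomial}+\frac{c_g(\mathrm{Hom}(M|_{p_0},V))}{u+\suma\psi_0}.
\]
The bundle $\mathrm{Hom}(M|_{p_0},V)$ is pulled back from the analogous bundle on the universal Jacobian, built from the Poincar\'e bundle. There the connecting homomorphism is a section of it. On any base, this section vanishes exactly when a local generator at $p_0$ extends along the fibres, that is, when the line bundle comes from the base. Its zero scheme is thus the zero section of the Jacobian, which has codimension $g$. Hence the numerator is $\DR_g$.
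\end{proof}

\subsection{The twisting formula}

\begin{lemma}\label{lem:ch}
We have $\displaystyle\sE_J=\sK_J+\sum_\tau\iota_{\tau*}\Big(\sE_\tau\,\frac{e^{a_\tau N}-1}N\Big)$.
\end{lemma}

\begin{proof}
Start with $\mathcal O(\sum_{i=1}^n a_ip_i-\suma p_0-\sum_Jp_j)$. By Chiodo's formula, the Chern character of its push-forward is $\sK_J$ with $B_{k+1}(0)$ in place of $B_{k+1}(a_\tau)$ at each $D_\tau$. Now add the divisors $a_\tau C_\tau$ one at a time, smaller tails first.

Let $F$ be the line bundle reached just before $\tau$, and write $a=a_\tau$, $C=C_\tau$. Then $F|_C=M_\tau(aq)$ and $\mathcal O(C)|_C=\pi^*\mathcal N(-q)$. For $1\le k\le a$ we get exact sequences
\[
 0\to F((k-1)C)\to F(kC)\to\pi^*\mathcal N^{k}\otimes M_\tau((a-k)q)\to0 .
\]
Since $c_1(M_\tau(lq)|_q)=(a-l)\psi$, we also have
\[
 \ch R\pi_*M_\tau((a-k)q)=\sE_\tau+\sum_{l=k}^{a-1}e^{l\psi}.
\]
By Riemann--Roch for $\iota_\tau$, this step changes the Chern character by $\iota_{\tau*}$ of
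\[
 \frac{1-e^{-N}}N\sum_{k=1}^ae^{kN}\Big(\sE_\tau+\sum_{l=k}^{a-1}e^{l\psi}\Big)
 =\sE_\tau\frac{e^{aN}-1}N+\sum_{l=1}^{a-1}\frac{e^{l\psi}-e^{-l\psi'}}{\psi+\psi'} .
\]
For $k\ge1$ we have $(k+1)\sum_{l=1}^{a-1}l^k=B_{k+1}(a)-B_{k+1}(0)$. So the last sum restores the coefficient $B_{k+1}(a_\tau)$ at $D_\tau$.
\end{proof}

Let $T$ be a star with the point $0$ at the root and at least one marked point on each other vertex; the points of $J$ may lie anywhere. We view $T$ as a set of disjoint tails. Let $J_T$ consist of the points of $J$ at the root together with all the nodes on the root.

\begin{lemma}\label{lem:euler}
Summing over all such stars,
\[
 \se_u(\sE_J)=\sum_T(\gl_T)_*\Big(\se_u(\sK_{J_T})(v_r)\prod_{\tau\in T}U_\tau\Big),
 \qquad U_\tau=\frac{\se_{u+a_\tau N}(\sE_\tau)-\se_u(\sE_\tau)}N .
\]
Here the division is carried out with $N$ a formal variable.
\end{lemma}

\begin{proof}
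For a downward closed set $S$ of tails, let $\sK_J^S$ be the right-hand side of Lemma~\ref{lem:ch} with the sum restricted to $S$. We show by induction on $|S|$, for all moduli spaces at once, that $\se_u(\sK_J^S)$ is the sum over the stars $T\subseteq S$. This is clear for $S=\emptyset$, and the lemma is the case where $S$ contains all tails.

Let $\tau$ be maximal in $S$, and put $S_0=S\setminus\{\tau\}$. For $\sigma\in S_0$, the divisor $D_\sigma$ meets $D_\tau$ transversally. If they meet, then $\sigma$ is either a tail of the tail factor, or a tail of the root factor that avoids $q'$. Every tail of the first kind lies in $S_0$. Those of the second kind in $S_0$ form a downward closed set $S'$. By \eqref{eq:split} and Lemma~\ref{lem:ch} on the tail factor,
\[
 \iota_\tau^*\sK_J^{S_0}=\sE_\tau+\sK_{J'}^{S'} .
\]
The rule $N\gamma\mapsto\iota_{\tau*}\gamma$ is multiplicative, because $\iota_{\tau*}\gamma\cdot\iota_{\tau*}\gamma'=\iota_{\tau*}(N\gamma\gamma')$. With \eqref{eq:e}, this gives
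\[
 \se_u\Big(\iota_{\tau*}\frac{\sE_\tau e^{a_\tau N}-\sE_\tau}N\Big)
 =1+\iota_{\tau*}\frac{U_\tau}{\se_u(\sE_\tau)} .
\]
Multiplying by $\se_u(\sK_J^{S_0})$ and using the projection formula, we obtain
\[
 \se_u(\sK_J^S)=\se_u(\sK_J^{S_0})+\iota_{\tau*}\big(\se_u(\sK_{J'}^{S'})\,U_\tau\big).
\]
By induction, the two terms are the sums over the stars without and with $\tau$.
\end{proof}

\subsection{Proof of the geometric master relations}
Apply Lemma~\ref{lem:pole} on the tail factor of $\tau=(h,I)$. Since $u+a_\tau N+a_\tau\psi=u-a_\tau\psi'$, we find
\[
 U_\tau=P_\tau+\delta_{J\cap I,\emptyset}\,\frac{a_\tau(\sd_u)_\tau}{u-a_\tau\psi'},
\]
where $P_\tau$ is a polynomial in $u$ and $\psi'$ with coefficients on the tail factor. Dividing $\se_u(\sK_{J_T})$ by $u-a_\tau\psi'$ has the effect of removing the node $q'$ from $J_T$.

Substitute this into Lemma~\ref{lem:euler}, expand, and collect terms according to the set $T$ of tails that carry a factor $P_\tau$. The remaining tails form an arbitrary star on the root vertex of $T$ with all of $J_T$ at its root, and they carry exactly the factors in \eqref{eq:Y}. Hence
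\begin{equation}\label{eq:final}
 \se_u(\sE_J)=Y_J+\sum_{T\ne\emptyset}(\gl_T)_*\Big(Y_{J_T}(v_r)\prod_{\tau\in T}P_\tau\Big).
\end{equation}

We now prove \eqref{eq:claim} by induction on $2g+n$, for all $J$ at once. For $T\ne\emptyset$, the root has smaller $2g+n$ and $J_T\ne\emptyset$. So the sum in \eqref{eq:final} is a polynomial in $u$. By Lemma~\ref{lem:pole}, so is $Y_J+\delta_{J,\emptyset}\sd_u$. This proves Proposition~\ref{prop:master}.\qed

\section{Examples}\label{sec:examples}

We keep the notation of Sec.~\ref{sec:twisting} and take $J=\emptyset$.

\subsection{Genus $0$}
On $\oM_{0,4}$ the bundle $M$ comes from the base, so $\sE_\emptyset=1+\suma[\mathrm{pt}]$. There are three tails, each with $\sE_\tau=1$, and their weights add up to $2\suma$. Lemma~\ref{lem:ch} gives $\sK_\emptyset=1-\suma[\mathrm{pt}]$. Hence $\se_1(\sK_\emptyset)=\prod_{i=1}^3(1-a_i\psi_i)^{-1}$, as the genus $0$ normalization requires.

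\subsection{Genus $1$}
On $\Mct_{1,2}$ there are no tails, and $\kappa_1=\psi_0=\psi_1=\delta$, the class of the only boundary divisor. By \eqref{eq:chiodo}, the degree $1$ part of $\se_1(\sK_\emptyset)$ is
\[
 \tfrac12\big(B_2(a_1)+B_2(-a_1)-2B_2(0)\big)\delta=a_1^2\delta=\DR_1(-a_1,a_1).
\]
It cancels the degree $1$ part of $\sd$, in agreement with Proposition~\ref{prop:master}.

\end{document}
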